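\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{claim}[1]{\par\medskip\noindent\underline{Claim #1:}\space}{\par\medskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\par\medskip}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Reflexive coloring complexes for edge-colorings\\ of regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-coloring complex $B(H)$ of a graph $H$ has the color classes of the $k$-colorings of $H$ as its vertices, two classes being adjacent if some coloring uses both. The graph $H$ is reflexive if the canonical map $H\to B(B(H))$ is an isomorphism. Knox, Mohar and Singer asked why reflexive graphs are so common. We answer this for line graphs of regular bipartite graphs of large degree. For every sufficiently large $k$, the line graph of a connected $k$-regular bipartite graph $G$ is reflexive if and only if $G$ is a brace. The reason is an analogue of Gleason's theorem: if $G$ is 5-edge-connected, then every function on its perfect matchings with the same sum on all 1-factorizations is linear. We also show that, for large $k$, almost all $k$-regular graphs of even order have reflexive line graphs.
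\end{abstract}

\section{Introduction}

The coloring complex of a graph records how its colorings fit together. It originates in Tutte's work on 4-colorings of planar triangulations (see \cite{MS}). Fisk \cite{Fisk} noticed that the construction behaves like a duality. A graph maps canonically to the coloring complex of its coloring complex, and he called the graph reflexive when this map is an isomorphism. Among his examples are the line graphs of trees and cycles that have been made cubic by adding half-edges.

Knox, Mohar and Singer \cite{KMS} extended these examples to all connected triangle-free cubic outerplanar graphs, to even prisms and to most theta graphs. Their proofs follow the complex through a sequence of local operations. They left open, as the central problem, why so many graphs should be reflexive, and they reported evidence that having many colorings favors reflexivity.

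We solve this problem for regular bipartite graphs of large degree. There is one evident obstruction. A cut which meets every perfect matching in exactly one edge cannot be told apart, by edge-colorings, from the set of edges at a vertex. The graphs in which every such cut does come from a vertex are the braces of matching theory. Our main result, Theorem~\ref{thm:main}, says that there is no other obstruction: once $k$ exceeds an absolute constant, a connected $k$-regular bipartite graph has a reflexive line graph if and only if it is a brace. Nothing is assumed about its order, symmetry or expansion.

The proof also gives the reason. A color class of the complex is a $0/1$-valued function on perfect matchings whose sum over every 1-factorization is 1. Theorem~\ref{thm:linear} shows that, in the absence of cuts with at most four edges, the 1-factorizations are plentiful enough to force every function with constant sums to be linear. Linear programming duality then recovers an edge of the graph from the function. So a large supply of colorings, which makes the complex large, also makes it rigid.

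The closest earlier results for $k>3$ that we know concern $K_{k,k}$. Reflexivity of its line graph follows from the description of the largest intersecting families of permutations by Cameron and Ku \cite{CK} and Larose and Malvenuto \cite{LM}. Cao and Zhang \cite{CZ} recently proved the linearity statement for $K_{k,k}$, for every $k$. The polyhedral step from linear $0/1$-valued functions to edges was used for permutations by Ellis, Friedgut and Pilpel \cite{EFP}. Linearity statements of this kind are modeled on Gleason's theorem \cite{Gleason}; see \cite{Ov} for other finite versions.

In Section~\ref{sec:exp} we treat expanders by a shorter argument. It shows that almost all $k$-regular bipartite graphs have reflexive line graphs as soon as $k\ge13$, and that the same holds without bipartiteness for large $k$. Our results do not settle the cubic case, where the main theorem is false (see Section~\ref{sec:prob}).

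\section{The coloring complex}

Graphs are finite and simple, while digraphs may have loops and parallel arcs. For a vertex set $X$, the cut $\delta(X)$ consists of the edges or arcs with exactly one end in $X$, and $d(X)=|\delta(X)|$. The arcs leaving and entering $X$ form $\delta^+(X)$ and $\delta^-(X)$. A cut $\delta(v)$ is a \emph{star}. Connectivity of a digraph refers to the underlying undirected multigraph. We assume $k\ge3$.

Regard a $k$-coloring of a graph $H$ as a partition into $k$ independent sets. The \emph{coloring complex} $B(H)$ is the graph on all sets that occur in these partitions, two of them being adjacent if they occur in the same partition. Let $\phi(v)$ be the set of color classes containing the vertex $v$. Then $H$ is \emph{reflexive} if $\phi$ is an isomorphism from $H$ to $B(B(H))$. Following \cite{KMS}, a $k$-edge-colorable $k$-regular graph $G$ is \emph{edge-reflexive} if its line graph $L(G)$ is reflexive, and \emph{edge-colorful} if $\phi$ is injective on $L(G)$.

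The $k$-colorings of $L(G)$ are the 1-factorizations of $G$. After naming its colors, a $k$-coloring of $B(L(G))$ is thus a map $\chi$ from color classes to $\{1,\dots,k\}$ which takes each value exactly once on every 1-factorization. We call such a map a \emph{dual coloring}. It is \emph{principal} if there is a star $\{e_1,\dots,e_k\}$ such that $\chi(M)=i$ exactly when $e_i\in M$. The definitions give the following.

\begin{observation}\label{obs:suff}
If $G$ is edge-colorful and all its dual colorings are principal, then $G$ is edge-reflexive.
\end{observation}

A cut is \emph{tight} if it meets every perfect matching exactly once. A connected regular bipartite graph is a \emph{brace} if all its tight cuts are stars. Any two disjoint edges of a brace lie in a common perfect matching \cite{Lovasz}.

\begin{observation}\label{obs:nec}
A connected edge-reflexive regular bipartite graph is a brace.
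\end{observation}

\begin{proof}
If $R$ is a tight cut, then $\{\phi(e):e\in R\}$ is a $k$-coloring of $B(L(G))$. By reflexivity the $k$ edges of $R$ are pairwise adjacent, so they form a star.
\end{proof}

For induction we need a class of objects closed under contraction. Let $D=(V,E)$ be a digraph. For $x\in\mathbb R^E$, let $\partial x(v)$ be the sum of $x$ over the arcs leaving $v$ minus its sum over the arcs entering $v$. We identify arcs and arc sets with their indicator vectors and write $\one$ for the all-ones vector. We call $D$ a \emph{$k$-network} if $\partial\one=kb$ for an integer vector $b$. Then $|\delta^+(X)|-|\delta^-(X)|=kb(X)$, so a cut with fewer than $k$ arcs has equally many arcs in each direction. In particular, its size is even.

A \emph{flow of degree $r\ge1$} is an integer vector $x$ with $\partial x=rb$. The integer $r$ is part of the data (this matters only if $b=0$), and degrees add when flows are added. A \emph{factor} is a $0/1$ flow of degree at most $k-1$, and a \emph{class} is a factor of degree 1. A \emph{decomposition} of a flow of degree $r$ expresses it as a sum of $r$ classes. A \emph{factorization} is a decomposition of $\one$ into $k$ classes. Dual colorings of networks are defined as for graphs. A $k$-regular bipartite graph becomes a $k$-network when all edges are directed from one side to the other; its classes are then the perfect matchings.

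We use two standard facts about flows (see \cite{Schrijver}).

\begin{lemma}\label{lem:flows}
{\rm (a)} A flow $x$ of degree $r$ is a sum of $r$ flows of degree $1$, each lying between $\lfloor x/r\rfloor$ and $\lceil x/r\rceil$.

{\rm (b)} Let $l\le l'$ be integer vectors on $E$ and let $c$ be an integer vector on $V$ with $c(V)=0$. If $c(X)\le l'(\delta^+(X))-l(\delta^-(X))$ for all $X\subseteq V$, then $\partial x=c$ for some integer vector $x$ with $l\le x\le l'$.
\end{lemma}

We refer to (a) as \emph{rounding}. It shows that every factor has a decomposition and that every such decomposition extends to a factorization. The next result is the combinatorial form of the statement that toric ideals of flow polytopes are generated in degree at most three. For edge-colorings of bipartite graphs it goes back to Asratian and Mirumyan \cite{AM}.

\begin{theorem}[Domokos and Jo\'o {\cite[Proposition 2.2 and Theorem 9.3]{DJ}}]\label{thm:DJ}
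Fix integer vectors $l\le l'$ and consider the flows of degree $1$ lying between them. Any two multisets of $r$ such flows with the same sum are joined by a sequence of steps, each replacing at most three members by equally many such flows with the same sum.
\end{theorem}

A \emph{frame function} is a real function $f$ on the classes which has the same sum on all factorizations. The sum of $f$ over a decomposition is the \emph{value} of the decomposition. All decompositions of a factor $y$ have the same value, since they can be completed by the same decomposition of $\one-y$. We denote this value by $f(y)$. Thus $f(y+z)=f(y)+f(z)$ whenever $y$, $z$ and $y+z$ are factors. The indicator of each color of a dual coloring is a frame function, and the following lemma shows why one wants it to be affine.

\begin{lemma}\label{lem:LP}
Let $D$ be a connected $k$-network.
\begin{enumerate}
\item[\rm (a)] Suppose that an affine function $f$ is $0/1$-valued on classes and has sum $1$ on every factorization. Then there is an arc $a$ such that $f(m)=m_a$ for every class $m$.
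\item[\rm (b)] An arc set which meets every class exactly once is a cut.
\item[\rm (c)] If two distinct arcs lie in exactly the same classes, then they form a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes are the vertices of the polytope $\Pi=\{x\in[0,1]^E:\partial x=b\}$. In (a), $f$ is nonnegative on $\Pi$, so Farkas' lemma gives
$$f(x)=\gamma+\sum_a\alpha_ax_a+\sum_a\beta_a(1-x_a)\qquad(x\in\Pi)$$
with nonnegative coefficients. If $\gamma$ or some $\beta_a$ were positive, $f$ would equal 1 on at least $k-1$ members of a factorization. Hence some $\alpha_a$ is positive. In every factorization, the one class on which $f=1$ is then the class containing $a$.

Since $\one/k\in\Pi$, the affine hull of $\Pi$ is $\{x:\partial x=b\}$. So if an integer vector $w$ has the same inner product with all classes, it is orthogonal to $\ker\partial$. There is then an integer function $\pi$ on $V$ with $w_a=\pi(p)-\pi(q)$ for every arc $a=(p,q)$. In (b), let $w$ be the given set, which has $k$ arcs. The cuts of the sets $\{\pi\ge j\}$ partition $w$ and have no entering arcs. Their sizes are divisible by $k$, so only one is nonempty. In (c), let $w$ be the difference of the two arcs. A nonempty cut $\delta(\{\pi\ge j\})$ contains no other arc, and its size is even.
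\end{proof}

\section{Regular bipartite graphs}

\subsection{Overview}

Throughout this section, $k\ge k_0=10^{33}$. We have not tried to optimize this constant.

\begin{theorem}\label{thm:main}
Let $k\ge k_0$. A connected $k$-regular bipartite graph is edge-reflexive if and only if it is a brace.
\end{theorem}

Most of the work goes into a slightly stronger form of the following result.

\begin{theorem}\label{thm:linear}
Let $k\ge k_0$ and let $G$ be a $5$-edge-connected $k$-regular bipartite graph. If a real function $f$ on the perfect matchings of $G$ has the same sum on all $1$-factorizations, then there are edge weights $w$ such that $f(M)=\sum_{e\in M}w(e)$ for every perfect matching $M$.
\end{theorem}

The plan is to extend $f$ through a sequence of contractions until one vertex is left. There are four steps. We first isolate a condition, called safety, under which $f$ extends across the contraction of an arc. Next we use the solution of the Kadison--Singer problem to find safe arcs in any dense part of a network. By splitting off arcs in the sparse parts, we then show that only cuts with at most four arcs can prevent safety. The last step deals with such cuts in braces.

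\subsection{Contracting an arc}

Until the end of Section~\ref{sec:split}, $D$ is a $k$-network, $f$ is a frame function on $D$, and $e=(u,v)$ is an arc other than a loop.

An \emph{$e$-flow} is a flow whose entries off $e$ are 0 or 1. It is \emph{heavy} if its entry at $e$ is 2 and its degree is between 2 and $k-1$. A heavy flow has decompositions, by rounding, but none of them is part of a factorization. We call a heavy flow \emph{safe} if all its decompositions have the same value, and we call $e$ \emph{safe} if all heavy $e$-flows are safe. Theorem~\ref{thm:DJ} gives the following.

\begin{observation}\label{obs:three}
If all heavy $e$-flows of degree at most $3$ are safe, then $e$ is safe.
\end{observation}

Let $D/e$ be obtained by deleting $e$ and identifying its ends. It is a $k$-network. Its classes correspond bijectively to the $e$-flows of degree 1, because the entry at $e$ is determined by the other entries. In particular, every class of $D$ is a class of $D/e$.

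\begin{lemma}\label{lem:contract}
If $e$ is safe, then $f$ extends to a frame function on $D/e$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that factorizations of $D$ have value 0. Let $m$ be an $e$-flow of degree 1 with $m_e\notin\{0,1\}$. Fix a rounding $\one-m=m_2+\dots+m_k$ and put $f(m)=-\sum_{i\ge2}f(m_i)$. If $m_e=-1$, the $m_i$ are classes of $D$. Otherwise their entries at $e$ are smaller than $|m_e|$ in absolute value. So this is a valid recursive definition.

Let $m_1,\dots,m_k$ be a factorization of $D/e$, and let $\ell_i$ be the entry of $m_i$ at $e$; thus $\sum\ell_i=1$. We show by induction on $\sum\ell_i^2$ that its value is 0. Call a pair $m_i,m_j$ \emph{uneven} if $|\ell_i-\ell_j|\ge2$. Replacing an uneven pair by a rounding of its sum decreases $\sum\ell_i^2$.

Suppose there are two disjoint uneven pairs. Replacing the first, the second, or both gives three factorizations of value 0. The original value is the sum of the first two values minus the third, so it is 0.

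Otherwise, omitting either a largest or a smallest $\ell_i$ leaves no uneven pair. We may therefore assume that $m_2,\dots,m_k$ is a rounding of $\one-m_1$. If $\ell_1\in\{0,1\}$, we have a factorization of $D$. If $\ell_1=-1$, then $\one-m_1$ is heavy, and the value is 0 by safety and the definition of $f(m_1)$. Let $|\ell_1|\ge2$. Then $m_1,m_j$ is uneven for every member $m_j$ of every rounding of $\one-m_1$. By Theorem~\ref{thm:DJ}, our rounding is joined to the one defining $f(m_1)$ by a sequence of roundings in which consecutive terms share a member $m_j$. Replace $m_1,m_j$ in the same way in the two corresponding factorizations. This preserves the difference of their values, and by induction it makes both values 0. Hence the value is constant along the sequence, and it is 0 at the end.
\end{proof}

Let $x$ be heavy of degree $r\le k-3$. A \emph{reserve} of $x$ is a factor of degree $k-1-r$ which avoids the support of $x$. One is obtained by rounding $\one-x$ and discarding the member with entry $-1$ at $e$.

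\begin{lemma}\label{lem:reserve}
If $u$ and $v$ lie in the same component of a reserve $s$ of $x$, then $x$ is safe.
\end{lemma}

\begin{proof}
Let $\sigma\ge2$ be the degree of $s$. If $p$ arcs of $s$ leave $X$ and $q$ enter it, then $p-b(X)=((\sigma-1)p+q)/\sigma$. This integer is nonnegative, and it is positive if $X$ separates $u$ from $v$. By Lemma~\ref{lem:flows}(b) there is $T\subseteq s$ with $\partial T=b+\partial e$.

Take any decomposition of $x$, and let $m$ be a member containing $e$. The factor $m+s$ is the sum of the factors $m-e+T$ and $s-T+e$, of degrees 2 and $\sigma-1$. Also $x-m$ and $x-e+T$ are factors. Hence the value of the decomposition is
$$f(m)+f(x-m)=f(x-e+T)+f(s-T+e)-f(s),$$
which does not depend on the decomposition.
\end{proof}

\subsection{Dense subgraphs}

A few classes can contain entire cuts, so a heavy flow need not have a reserve as in Lemma~\ref{lem:reserve}. We will improve the reserves gradually, using the following form of the theorem of Marcus, Spielman and Srivastava \cite{MSS}.

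\begin{theorem}[Kyng, Luh and Song \cite{KLS}]\label{thm:KLS}
Let $z_1,\dots,z_n$ be real vectors with $\|z_i\|^2\le\varepsilon$ and $\sum z_iz_i^T\preceq I$. Then there is an index set $J$ with $\|\sum_{i\in J}z_iz_i^T-\frac12\sum_{i=1}^nz_iz_i^T\|\le2\sqrt\varepsilon$.
\end{theorem}

Put $\rho=10^{-28}$. A \emph{core} is a connected loopless subgraph $K$ of $D$, with at least one arc, in which every arc has effective resistance at most $\rho/2$. Resistances are computed in $K$, ignoring directions.

\begin{lemma}\label{lem:core}
If $n\ge1$ vertices span $m\ge10^{31}n$ arcs other than loops, then $D$ has a core.
\end{lemma}

\begin{proof}
Starting with these $m$ arcs, repeatedly delete an arc whose resistance $R$ in its current component exceeds $\rho/2$. Initially there are at most $(3m/n)^n$ maximal spanning forests. Deleting a bridge, which happens at most $n$ times, leaves their number unchanged. By Kirchhoff's theorem, any other deletion multiplies it by $1-R\le\exp(-\rho/2)$. If all arcs were deleted, we would have $\frac\rho2(m/n-1)\le\ln(3m/n)$, which is false. So some component of what remains is a core.
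\end{proof}

The next lemma is the heart of the proof. Its first claim combines two ideas from work on thin trees: finding thin subgraphs spectrally \cite{HO}, and rounding a flow around a thin subgraph \cite{AGMOS}. Its second claim moves a defect along a cycle, as in \cite{JM}.

\begin{lemma}\label{lem:dense}
If $u$ and $v$ belong to a core $K$, then $e$ is safe.
\end{lemma}

\begin{proof}
If $e$ is an arc of $K$, delete it from $K$. The new Laplacian is at least $1-\rho/2$ times the old one, so $K$ stays connected and its arcs have resistance at most $\rho$. Let $\Lambda$ be the Laplacian of $K$, acting on vectors with sum zero. Put $w_a=\Lambda^{-1/2}\partial a$ for arcs $a$ of $K$. Put $w_a=0$ for all other arcs, including $e$ and the auxiliary arcs that we will add to $D$. For an arc set $Z$ let
$$A(Z)=\sum_{a\in Z}w_aw_a^T.$$
Then $A(E)=I$ and $\|w_a\|^2\le\rho$. In this notation an $e$-flow stands for its support.

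Fix $\theta>0$. We say that $Z$ has \emph{level $i$} if $A(Z)+C\succeq10^{-i}I$ for some positive semidefinite matrix $C$ with $\tr C\le\theta$. A set of level $i$ also has level $i+1$, and all its supersets have level $i$. The set $E$ has level 0.

\begin{claim}{1}
Let $y$ be an arc set of level 7, possibly including an auxiliary arc, with $\partial y=rb$ and $r\ge2$. Let $Z_1,Z_2$ be arc sets of levels $i_1,i_2\le7$. Then $y$ can be partitioned into flows $y_1,y_2$ of degrees $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$ so that $Z_j\setminus y_h$ has level $i_j+1$ for all $j,h\in\{1,2\}$.
\end{claim}
\begin{claimproof}
Let $\alpha=10^{-7}$ and $\varepsilon=10^{-20}$. For $a\in y$ put $z_a=A(y)^{-1/2}w_a$, the inverse being taken on the range of $A(y)$. Then $\sum z_az_a^T\preceq I$. Let $W$ be the set of arcs $a\in y$ with $\|z_a\|^2>\varepsilon$.

Let $U$ be spanned by the eigenvectors of $A(y)$ with eigenvalues below $\alpha/2$. As $y$ has level 7, we have $\dim U\le2\theta/\alpha$. The component of $z_a$ orthogonal to $U$ has squared norm at most $2\rho/\alpha\le\varepsilon/2$. The squared norms of the components in $U$ sum to at most $\dim U$. Therefore $|W|\le4\theta/(\alpha\varepsilon)$, and
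$$\tr A(W)\le\rho|W|\le\theta.$$

Membership in $Z_1$ and $Z_2$ divides $(y\cap K)\setminus W$ into four sets. Three rounds of Theorem~\ref{thm:KLS} divide each of these sets into eight parts, so that the sum of $z_az_a^T$ over each part is within $4\sqrt\varepsilon$ of one eighth of the sum over the set. Let $E_1$ be the union of the four first parts and $E_2$ the union of the four second parts. With $\eta=16\sqrt\varepsilon$ we obtain
\begin{align}
A(E_1\cup E_2)&\preceq(\tfrac14+2\eta)A(y)\preceq\tfrac13A(y),\label{eq:thin}\\
A(E_h\cap Z_j)&\succeq\tfrac18\bigl(A(y\cap Z_j)-A(W)\bigr)-\eta I.\label{eq:share}
\end{align}

Suppose that $p$ arcs of $y$ leave a vertex set $X$ and $q$ enter it. Inequality (\ref{eq:thin}) compares the Laplacians of $E_1\cup E_2$ and $y\cap K$. Evaluating these at the indicator of $X$ shows that at most $(p+q)/3$ arcs of $E_1\cup E_2$ lie in $\delta(X)$. Since $\beta=\lfloor r/2\rfloor/r$ is between $1/3$ and $1/2$,
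$$\lfloor r/2\rfloor\, b(X)=\beta(p-q)\le p-\frac{p+q}3\le|\delta^+(X)\cap(y\setminus E_2)|-|\delta^-(X)\cap E_1|.$$
Lemma~\ref{lem:flows}(b) gives a flow $y_1$ of degree $\lfloor r/2\rfloor$ with $E_1\subseteq y_1\subseteq y\setminus E_2$. Let $y_2=y\setminus y_1$. The set $Z_j\setminus y_h$ contains both $Z_j\setminus y$ and $E_{3-h}\cap Z_j$. If $C_j$ witnesses the level of $Z_j$, then (\ref{eq:share}) yields
$$A(Z_j\setminus y_h)+\tfrac18\bigl(C_j+A(W)\bigr)\succeq\bigl(\tfrac18\,10^{-i_j}-\eta\bigr)I\succeq10^{-i_j-1}I.$$
The added matrix has trace at most $\theta$, and the claim follows.
\end{claimproof}

When we apply Claim 1, we say that we \emph{halve $y$, protecting $Z_1$ and $Z_2$}.

\begin{claim}{2}
Let $S,S'$ be factors of degree $k-2$ such that $S\cap S'$ has level 3. There is a sequence of factors from $S$ to $S'$, all contained in $S\cup S'$, in which consecutive terms differ by a factor, and every intermediate term has level 5 and degree between 2 and $k-3$.
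\end{claim}
\begin{claimproof}
Let $r=k-2$. The arcs of $S'\setminus S$ and the reversed arcs of $S\setminus S'$ can be partitioned into directed closed trails. Traverse these trails in turn, adding each arc of $S'\setminus S$ and deleting each arc of $S\setminus S'$ when it is met. This gives sets $S=Y_0,Y_1,\dots,Y_n=S'$. Each $Y_i$ contains $S\cap S'$, so it has level 3. Each becomes a flow of degree $r$ when one auxiliary arc, possibly a loop, is added.

We construct factors $S_i\subseteq Y_i$ of level 4 and of degree between $r/3$ and $r-1$. Halve $S$, protecting $S$, and let $S_0$ be either half. If $S_i\subseteq Y_{i+1}$, put $S_{i+1}=S_i$. Otherwise $Y_{i+1}=Y_i-a$ for some $a\in S_i$. Halve $S_i$, protecting $S_i$, and name the halves $N,N'$ so that $a\in N'$. Both have level 5 and degree at least $r/9\ge2$. The set $Y_{i+1}\setminus N$ contains $N'-a$, so it has level 6. Add the auxiliary arc to this set and halve the resulting flow, protecting $Y_{i+1}$. Let $N''$ be the half without the auxiliary arc, and put $S_{i+1}=N+N''$. This is $Y_{i+1}$ with the other half removed, so it has level 4 and its degree is in the required range.

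The desired sequence is $S,S_0,\dots,S_n,S'$, with repetitions omitted and with $N$ inserted between $S_i$ and $S_{i+1}$ whenever they differ.
\end{claimproof}

\begin{claim}{3}
For every $\theta>0$, a heavy flow with a reserve of level 5 is safe.
\end{claim}
\begin{claimproof}
Let $x$ be heavy with reserve $s$. If $\theta<10^{-5}$ and $s$ has level 5, then $A(s)$ is nonsingular. So $s$ connects the vertices of $K$, and Lemma~\ref{lem:reserve} applies. A set of level 5 for $10\theta$ has level 6 for $\theta$, as one sees by dividing $C$ by 10. It therefore suffices to assume the claim for $\theta$, and to prove that $x$ is safe when $s$ has level 6 for $\theta$.

The flow $\one-x$ has level 6. Represent its entry $-1$ at $e$ by an auxiliary arc $(v,u)$, and halve it, protecting $\one-x$ and $E$. Rounding the half with the auxiliary arc gives an $e$-flow $t$ of degree 1 with $t_e=-1$. Then $y=\one-t$ is heavy of degree $k-1$ and has level 1, while $y-x$ is a factor of level 7.

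For a class $m\le y$ containing $e$, the flow $y-m$ is a factor. Put
$$g(m)=f(m)+f(y-m).$$
If $m$ belongs to a decomposition of $x$, then $y-m$ has level 7, and $g(m)-f(y-x)$ is the value of that decomposition. So it is enough to prove that $g(m)=g(m')$ whenever $y-m$ and $y-m'$ have level 7.

Halve $y-m$, protecting $y$. Decompose the half containing $e$, and let $n$ be the class containing $e$. Then $y-n$ has level 2, and
$$g(m)=f(m)+f(n)+f(y-m-n)=g(n).$$
Obtain $n'$ from $m'$ in the same way. Now halve $y$, with the second copy of $e$ as an auxiliary arc, protecting $y-n$ and $y-n'$. Decomposing a half which contains a copy of $e$, we find a class $n''$ containing $e$ for which $(y-n)\cap(y-n'')$ and $(y-n')\cap(y-n'')$ have level 3. By symmetry, it remains to show that $g(n)=g(n'')$.

Apply Claim 2 to $y-n$ and $y-n''$, and let $F$ be a term of the sequence. If $e\in F$, then $y-F$ is a factor. If $e\notin F$, then $F$ is an intermediate term. In that case $y-F$ is heavy and has the reserve $F$ of level 5, so it is safe by assumption. Either way, all decompositions of $y$ obtained by decomposing $F$ and $y-F$ separately have the same value. Consecutive terms differ by a factor, so they have such a decomposition in common. Hence the value is constant along the sequence. At its two ends it equals $g(n)$ and $g(n'')$.
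\end{claimproof}

If $\theta$ is large enough, every set has level 5. By Claim 3, all heavy flows of degree at most 3 are safe, and Observation~\ref{obs:three} completes the proof.
\end{proof}

\subsection{Splitting off}\label{sec:split}

We now show that $e=(u,v)$ is safe under the following condition:
\begin{equation}\label{eq:cut}
d(X)\ge5\quad\text{whenever } v\in X,\ u\notin X\text{ and }X\ne\{v\}.
\end{equation}
By parity, these cuts have at least six arcs. The tool is the classical operation of Lov\'asz and Mader. To \emph{split off} non-loop arcs $a=(w,z)$ and $c=(z,w')$ is to replace them by one arc $(w,w')$. The result is a $k$-network whose classes are the classes of $D$ containing both or neither of $a,c$. Thus $f$ restricts to a frame function on it.

\begin{lemma}\label{lem:euler}
If $b=0$ and {\rm(\ref{eq:cut})} holds, then $e$ is safe.
\end{lemma}

\begin{proof}
The classes are now the $0/1$ circulations. Subtract a constant so that $f(\emptyset)=0$. Disjoint classes $m,m'$ in a factorization may be replaced by $m+m',\emptyset$, so $f$ is additive on disjoint classes. By a \emph{$(p,q)$-set} we mean an arc set which is the disjoint union of a directed path from $p$ to $q$ and a circulation.

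\begin{claim}{1}
Let $p$ be a vertex, let $P_1,Q_1$ be $(v,p)$-sets and let $P_2,Q_2$ be $(p,u)$-sets, all four pairwise disjoint and avoiding $e$. Then
\begin{equation}\label{eq:tails}
f(e+P_1+P_2)+f(e+Q_1+Q_2)=f(e+P_1+Q_2)+f(e+Q_1+P_2).
\end{equation}
\end{claim}
\begin{claimproof}
If $p\in\{u,v\}$, this follows from additivity. Otherwise (\ref{eq:cut}) and Menger's theorem give three arc-disjoint directed paths from $u$ to $\{v,p\}$. We deduce (\ref{eq:tails}) from the existence of these three paths alone, by induction on $|E|$.

Adding a circulation to one of the four sets changes both sides of (\ref{eq:tails}) equally, so we may assume that the four sets are paths. The arcs outside them, other than $e$, form a directed path $T$ from $u$ to $v$ and a circulation $s$.

Suppose that a non-loop arc $a\in s$ enters a vertex $z\notin\{u,v,p\}$. If $a$ is on one of the three paths, let $c$ be the next arc of that path. Otherwise let $c$ be a non-loop arc leaving $z$ which is on none of the three paths. If $c$ belongs to one of the four sets, add $s$ to that set. The three paths and the four sets survive splitting off $a$ and $c$, so induction applies.

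We may thus assume that all non-loop arcs of $s$ have both ends in $\{u,v,p\}$. For a $(u,p)$-set $R$ avoiding $P_2$ and $Q_2$, put $g(R)=f(R+P_2)-f(R+Q_2)$. By additivity, $g(R)=g(R')$ if $R,R'$ are disjoint or if one contains the other. We must show that $g(e+P_1)=g(e+Q_1)$.

At least three non-loop arcs leave $u$, so one of them, say $a$, lies in $P_1$, $Q_1$ or $s$. If $a\in P_1$, the part of $P_1$ from $u$ to $p$ is contained in $e+P_1$ and disjoint from $e+Q_1$, and we are done. The case $a\in Q_1$ is symmetric. If $a\in s$ has head $p$, then $\{a\}$ is a $(u,p)$-set disjoint from both. If $a\in s$ has head $v$, then
$$g(e+P_1)=g(T+Q_1)=g(a+P_1)=g(e+Q_1).$$
This proves the claim.
\end{claimproof}

View a heavy flow $x$ as a digraph with two copies of $e$, and pair its incoming and outgoing arcs at every vertex. This partitions $x$ into closed trails. Removing both copies of $e$ leaves two trails $P,Q$ from $v$ to $u$ and a circulation. Give the pairing the value
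$$f(e+P)+f(x-e-P)=f(e+Q)+f(x-e-Q).$$
The value of any decomposition of $x$ arises in this way, by pairing arcs within its classes. Any two pairings are joined by a sequence of exchanges of two pairs at a single vertex. Such an exchange either leaves one of $P,Q$ unchanged or swaps their final segments. In the second case Claim 1 applies, so in both cases the value is preserved.
\end{proof}

\begin{lemma}\label{lem:safe}
If {\rm(\ref{eq:cut})} holds, then $e$ is safe.
\end{lemma}

\begin{proof}
Take a counterexample with as few arcs as possible. Then $b\ne0$ by Lemma~\ref{lem:euler}. Let $x$ be an unsafe heavy flow of degree at most 3, and let $s$ be a reserve of $x$. We have $d(v)\ge4$, since either $b(v)\ne0$, or $b(v)=0$ and two non-loop arcs of $x$ leave $v$.

Every safe arc has ends $u$ and $v$. Indeed, contracting any other safe arc preserves (\ref{eq:cut}) and gives a smaller counterexample by Lemma~\ref{lem:contract}. It follows that $D$ has no core: by Lemma~\ref{lem:dense} the arcs of a core are safe, so the core would contain $u$ and $v$, and $e$ would be safe. It also follows that $d(z)\ne2$ for $z\notin\{u,v\}$. Otherwise the two arcs of $\delta(z)$ have equal entries in every flow, so they are vacuously safe.

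Let $F=\{u,v\}$ if $d(v)>4$, and let $F$ consist of $v$ and its neighbors if $d(v)=4$. Thus $u,v\in F$ and $|F|\le5$. Let $W$ be the support of $b$. Every vertex of $W$ meets at least $k-4$ non-loop arcs of $s$. If all these arcs had both ends in $W\cup F$, Lemma~\ref{lem:core} would give a core, because $|W\cup F|\le6|W|$ and $(k-4)/12\ge10^{31}$. So some $z\notin W\cup F$ meets a non-loop arc of $s$. As $b(z)=0$, there is a non-loop arc $a=(w,z)$ in $s$.

\begin{claim}{1}
There is an arc $c\in\delta^+(z)$ such that splitting off $a$ and $c$ preserves (\ref{eq:cut}).
\end{claim}
\begin{claimproof}
We consider only sets containing $v$ and not $u$. If such a set has $d(X)<6$, then it is $\{v\}$, we have $d(v)=4$, and $z$ is not adjacent to $v$. Call $X$ \emph{critical} if $d(X)=6$ and $a\in\delta(X)$. If the claim fails, every arc of $\delta^+(z)$ lies in the cut of a critical set.

By submodularity of $d$, the intersection and the union of two critical sets containing the same end of $a$ are critical. Let $X_1$ be the smallest critical set containing $z$, and $X_2$ the largest one containing $w$, where these exist. Every arc of $\delta^+(z)$ leaves $X_1$ or enters $X_2$. If both sets exist, then $a$ joins $X_2\setminus X_1$ to $X_1\setminus X_2$, so $d(X_1\cap X_2)+d(X_1\cup X_2)\le10$. Then $X_1\cap X_2=\{v\}$ and $z$ is not adjacent to $v$, so every arc from $z$ to $X_2$ also leaves $X_1$.

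In all cases, therefore, the cut of one critical set $X$ contains $a$ and all of $\delta^+(z)$. These are more than half of the arcs of $\delta(z)$, so moving $z$ to the other side makes the cut smaller. Hence $X=\{v,z\}$ with $z$ not adjacent to $v$. But then $d(X)=d(v)+d(z)\ge8$, a contradiction.
\end{claimproof}

Let $D'$ result from splitting off $a$ and $c$. If $x_c=0$, then $x$ is an unsafe heavy flow of $D'$. If $x_c=1$, let $n$ be the class containing $a$ in a decomposition of $s$. Given a decomposition of $x$, let $m$ be its member containing $c$, and replace $m$ by a decomposition of the factor $m+n$ in $D'$. This gives a decomposition of $x+n$ in $D'$ whose value is larger by $f(n)$. So $x+n$ is unsafe in $D'$. Either way, $D'$ is a smaller counterexample.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $D$ be a connected $k$-network with a vertex $o$ such that $d(X)\ge5$ whenever $o\notin X$ and $|X|\ge2$. Then every frame function on $D$ is affine.
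\end{corollary}

\begin{proof}
If $o$ is the only vertex, then all arc sets are classes and $f-f(\emptyset)$ is additive, as in Lemma~\ref{lem:euler}. Otherwise, after reversing all arcs if necessary, there is a non-loop arc $e=(o,v)$. By Lemmas~\ref{lem:safe} and \ref{lem:contract}, $f$ extends to $D/e$. This network satisfies the same hypothesis, so the extension is affine by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Corollary~\ref{cor:affine}. All perfect matchings have the same size, so the constant term can be absorbed into the weights.
\end{proof}

The number 5 in Theorem~\ref{thm:linear} is best possible. Arrange three copies of $K_{k,k}$ in a ring and delete two disjoint edges from each. Restore regularity with a pair of edges from the first side of each copy to the second side of the next. This graph is 4-edge-connected, and every perfect matching takes equally many edges from the three pairs. Mark one edge in each pair. Let $f(M)=1$ if $M$ contains at least two marked edges, and $f(M)=0$ otherwise. Then $f$ has sum 1 on every 1-factorization. It is not the indicator of an edge, so by Lemma~\ref{lem:LP}(a) it is not linear.

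\subsection{Braces and cuts with four edges}

In view of this example, cuts with four edges require us to use all colors of a dual coloring together. Let $G$ be a $k$-regular brace, viewed as a network. Suppose $\delta^+(X)=\{a_1,a_2\}$ and $\delta^-(X)=\{c_1,c_2\}$. Every class has equally many arcs in these two sets. So factorizations are of three \emph{kinds}, according as their classes partition the cut as $a_1a_2c_1c_2$, as $a_1c_1\,|\,a_2c_2$, or as $a_1c_2\,|\,a_2c_1$.

\begin{lemma}\label{lem:kinds}
The brace $G$ is $4$-edge-connected and edge-colorful. For each cut with four edges, it has factorizations of all three kinds.
\end{lemma}

\begin{proof}
Let $d(X)\in\{2,4\}$, and suppose that $\delta^+(X)$ is contained in a star $\delta(v)$. The nonnegative integer vector $\delta(v)-\delta^+(X)+\delta^-(X)$ has sum 1 on every perfect matching. So it is an edge set, and it is a tight cut by Lemma~\ref{lem:LP}(b). It shares at least two edges with $\delta(v)$ without being equal to it, so it is not a star. This is impossible in a brace.

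Hence there is no cut with two edges, and $G$ is edge-colorful by Lemma~\ref{lem:LP}(c). In a cut with four edges, $a_1$ and $a_2$ are disjoint. They lie in a common perfect matching, which gives the first kind. Factorizations separating $a_1$ from $c_2$, and $a_1$ from $c_1$, give the other two.
\end{proof}

A \emph{reduction} of $G$ is a network obtained by shrinking pairwise disjoint sets $X$ with $d(X)=4$ to single vertices, and deleting the arcs inside them. Factorizations of $G$ restrict to factorizations of a reduction, so Lemma~\ref{lem:kinds} holds for reductions too. A dual coloring of a reduction is \emph{principal} if it is given by a star of $G$.

\begin{lemma}\label{lem:reduction}
Every dual coloring $\chi$ of a reduction $D$ of $G$ is principal.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. There is a vertex $o$ with $b(o)\ne0$, since otherwise $\one,\emptyset,\dots,\emptyset$ would be a factorization on which $\chi$ repeats a color. Note that $d(o)\ge k$.

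Suppose first that every cut with four arcs has a single vertex on one side. Then Corollary~\ref{cor:affine} applies. By Lemma~\ref{lem:LP}(a), each color of $\chi$ consists of the classes containing one arc. These $k$ arcs meet every perfect matching of $G$ exactly once. By Lemma~\ref{lem:LP}(b) they form a tight cut, hence a star.

Now suppose that some cut with four arcs has at least two vertices on each side. Shrinking one side or the other gives two smaller reductions $D_1,D_2$. The classes of $D$ are the pairs $(m,n)$ of classes of $D_1$ and $D_2$ which agree on the cut. Call a class \emph{plain} if it avoids the cut. Every factorization has at least $k-2$ plain members.

\begin{claim}{1}
After possibly exchanging $D_1$ and $D_2$, the color of a plain class $(m,n)$ depends only on $m$.
\end{claim}
\begin{claimproof}
Let $(m_1,n_1),\dots,(m_r,n_r)$ be the plain members of a factorization. Permuting the $n_j$ gives another factorization, so all transversals of the matrix $(\chi(m_i,n_j))$ carry the same $r$ distinct colors. Comparing transversals which differ by a transposition, we see that the indicator matrix of each color has the form $(\alpha_i+\beta_j)$. Being $0/1$-valued with transversal sum 1, it is the indicator of a row or of a column. Rows meet columns, so either all $r$ colors are rows or all are columns.

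Which alternative holds can be read from any two plain members. By Theorem~\ref{thm:DJ}, it is the same for all factorizations of $D$. Assume that the colors are rows.

Let $m$ be a plain class of $D_1$, and let $m'$ be another plain member of a factorization containing $m$. If $n,n'$ are two plain members of a factorization of $D_2$, then $(m,n)$ and $(m',n')$ lie in a common factorization of $D$. So $\chi(m,n)=\chi(m,n')$. By Theorem~\ref{thm:DJ} for $D_2$, any two plain classes of $D_2$ are joined by a chain of such pairs $n,n'$. This proves the claim.
\end{claimproof}

Choose one factorization of $D_2$ of each kind. For a class $m$ of $D_1$, put $\chi_1(m)=\chi(m,n)$, where $n$ is a member of a chosen factorization that agrees with $m$ on the cut. This $n$ is unique unless $m$ is plain, and then its choice is irrelevant by Claim 1. Every factorization of $D_1$ combines with the chosen one of the same kind. So $\chi_1$ is a dual coloring of $D_1$, and it is principal by induction. It remains to show that $\chi_1$ does not depend on the three choices, for then $\chi(m,n)=\chi_1(m)$ for all classes of $D$.

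Suppose that changing the choice for one kind gives $\chi_2\ne\chi_1$. Say that some class has color 1 under $\chi_1$ and color 2 under $\chi_2$. The two maps agree on plain classes. So on each factorization of $D_1$ they either agree or differ by exchanging the colors of two members. Define
$$\chi_3(m)=\begin{cases}\chi_2(m)&\text{if }\{\chi_1(m),\chi_2(m)\}=\{1,2\},\\ \chi_1(m)&\text{otherwise.}\end{cases}$$
On each factorization $\chi_3$ agrees with $\chi_1$ or with $\chi_2$. So it is a dual coloring of $D_1$, and it is principal by induction. Its colors $3,\dots,k$ are those of $\chi_1$. Since $G$ is edge-colorful, the stars of $\chi_1$ and $\chi_3$ share the corresponding $k-2$ edges, so they coincide. As $\chi_3\ne\chi_1$, the map $\chi_3$ must be $\chi_1$ with colors 1 and 2 exchanged everywhere. But the two maps agree on factorizations of the other kinds, which exist by Lemma~\ref{lem:kinds}. This contradiction completes the proof.
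\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Observation~\ref{obs:nec}. A brace is edge-colorful by Lemma~\ref{lem:kinds}, and its dual colorings are principal by Lemma~\ref{lem:reduction}. So it is edge-reflexive by Observation~\ref{obs:suff}.
\end{proof}

\section{Transitive graphs, expanders and random graphs}\label{sec:exp}

Let $G$ be a $k$-regular bipartite graph, and suppose $d(X)=k$ and $|X|\ge2$. Counting the edges inside $X$ gives $k(|X|-1)\le|X|^2/2$, and hence
\begin{equation}\label{eq:shore}
|X|>k.
\end{equation}
This makes braces easy to find. For example, the next result covers hypercubes and all connected bipartite Cayley graphs of large degree.

\begin{corollary}\label{cor:vt}
Every connected vertex-transitive bipartite graph of degree $k\ge k_0$ is edge-reflexive.
\end{corollary}

\begin{proof}
We check by the usual argument that the graph is a brace. It is $k$-edge-connected \cite{Mader}. If it is not a brace, take a smallest $X$ with $d(X)=k$ and $2\le|X|\le|V|/2$. Suppose that an image $X'\ne X$ of $X$ under an automorphism meets $X$. Submodularity gives $d(X\cap X')=d(X\setminus X')=k$. Both sets are then singletons, contrary to (\ref{eq:shore}). So the stabilizer of $X$ is transitive on $X$, and every vertex of $X$ meets $\delta(X)$. This again contradicts (\ref{eq:shore}).
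\end{proof}

For expanders there is a more direct route. It follows the method of shrinking a decisive set in proofs of Arrow's theorem; see \cite{MM} for a dictatorship theorem about classifications. Fix one color of a dual coloring, and call the perfect matchings of that color \emph{red}. Every 1-factorization has exactly one red member. An edge set is \emph{blocking} if it meets every red matching. If a single edge $e$ is blocking, then the red matchings are exactly the color classes containing $e$.

\begin{theorem}\label{thm:bipexp}
Let $G$ be a regular bipartite graph with $d(X)>3|X|$ whenever $0<|X|\le|V|/2$. Then $G$ is edge-reflexive.
\end{theorem}

\begin{proof}
The graph is edge-colorful by Lemma~\ref{lem:LP}(c) and is a brace by (\ref{eq:shore}). By Lemma~\ref{lem:LP}(b) and Observation~\ref{obs:suff}, it suffices to find a blocking edge.

Let $V_1,V_2$ be the sides of $G$, and let $Y$ be a union of three matchings. Every nonempty $X_1\subsetneq V_1$ has more than $|X_1|$ neighbors in $G-Y$. Otherwise these neighbors lie in a set $X_2\subseteq V_2$ with $|X_2|=|X_1|$. Half of the edges of $\delta(X_1\cup X_2)$ join $X_1$ to $V_2\setminus X_2$, and these all belong to $Y$. So $d(X_1\cup X_2)\le6\min\{|X_1|,|V_2\setminus X_2|\}$, contrary to the hypothesis. By Hall's theorem, $G-Y-u-v$ has a perfect matching for all $u\in V_1$ and $v\in V_2$.

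A red matching is blocking, since disjoint perfect matchings lie in a common 1-factorization. Let $S$ be a minimal blocking subset of it, and suppose that $S$ has distinct edges $a=uv$ and $a'$. By minimality there are red matchings $M,M'$ with $M\cap S=\{a\}$ and $M'\cap S=\{a'\}$. Choose a perfect matching $N$ containing $a$ such that $N-a$ avoids $S\cup M\cup M'$. It is disjoint from $M'$, so it is not red.

In $G-(S\cup M\cup N)$ choose edges $uv'$ and $u'v$, and a matching covering all vertices except $u',v'$. Their union $J$ has degree 2 at $u,v$ and degree 1 elsewhere. Consider the 3-regular subgraph
$$M+(N-a+J)=N+(M-a+J).$$
The left side gives a decomposition with a red member. The right side gives one without, because $M-a+J$ avoids $S$. Both are completed by the same decomposition of the remaining edges, a contradiction. So $|S|=1$.
\end{proof}

Without bipartiteness, we need a source of 1-factorizations. An \emph{$(n,k,\lambda)$-graph} is a $k$-regular graph of order $n$ whose adjacency eigenvalues, apart from one copy of $k$, have absolute value at most $\lambda$. Ferber and Jain \cite{FJ} proved that for every $\varepsilon>0$ and all sufficiently large $k$, every $(n,k,k^{1-\varepsilon})$-graph of even order has a 1-factorization.

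\begin{theorem}\label{thm:exp}
If $k$ is sufficiently large, every $(n,k,k^{0.9})$-graph $G$ of even order is edge-reflexive.
\end{theorem}

\begin{proof}
Put $\lambda=k^{0.9}$. Deleting a perfect matching changes each eigenvalue by at most 1. By the theorem just quoted, with $\varepsilon=0.05$, any set of at most four disjoint perfect matchings extends to a 1-factorization. Call a matching \emph{light} if it covers at most $k/2$ neighbors of each vertex.

\begin{claim}{1}
If $S$ is a light matching and $Y$ is a union of five matchings, there is a perfect matching $N\supseteq S$ such that $N\setminus S$ avoids $Y$.
\end{claim}
\begin{claimproof}
The graph $H=G-V(S)-Y$ has even order and minimum degree at least $k/2-5$. If it has no perfect matching, Tutte's theorem gives a set $U$ such that $H-U$ has at least $|U|+2$ components. Let $X$ be the union of all of them except a largest one, so $|X|>|U|$. The components can be divided greedily into two groups with at least $|X|/2$ vertices each. Only edges of $Y$ join the two groups in $G$, so the expander mixing lemma gives $|X|\le2(\lambda+5)n/k$. Applying that lemma to $X$ and $X\cup U$, we obtain
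$$(k/2-5)|X|\le2k|X|^2/n+2\lambda|X|\le(6\lambda+20)|X|,$$
which is false for large $k$.
\end{claimproof}

\begin{claim}{2}
If a blocking matching $S$ is partitioned into light matchings $S_1,\dots,S_t$ with $t\le4$, then some $S_i$ is blocking.
\end{claim}
\begin{claimproof}
By Claim 1 there are disjoint perfect matchings $N_1,\dots,N_t$ with $N_i\cap S=S_i$. In a 1-factorization containing them, the other members avoid $S$. So exactly one $N_i$ is red, say $N_1$. Let $M$ be any perfect matching avoiding $S_1$. By Claim 1 there is a perfect matching $N_1'$ with $N_1'\cap S=S_1$ which is disjoint from $M,N_2,\dots,N_t$. One of $N_1',N_2,\dots,N_t$ is red, and it must be $N_1'$. Hence $M$ is not red.
\end{claimproof}

Partition a red matching into four parts uniformly at random. By Hoeffding's inequality, a given part covers more than $k/2$ neighbors of a given vertex with probability at most $\exp(-k/32)$. Each such event depends on at most $8k^2$ others. By the local lemma, some partition has four light parts. A red matching is blocking, so Claim 2 gives a light blocking matching. Splitting this in two repeatedly gives a blocking edge.

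Thus every dual coloring is given by $k$ edges, no two of which lie in a common perfect matching. By Claim 1 they are pairwise adjacent, so they form a star. Claim 1 also shows that $G$ is edge-colorful, and Observation~\ref{obs:suff} applies.
\end{proof}

\begin{corollary}\label{cor:random}
For every fixed $k\ge13$, almost all $k$-regular bipartite graphs are edge-reflexive. For every sufficiently large fixed $k$, almost all $k$-regular graphs of even order are edge-reflexive.
\end{corollary}

\begin{proof}
The second eigenvalue $\lambda_2$ of a random $k$-regular bipartite graph is at most $2\sqrt{k-1}+o(1)$ with probability tending to 1 \cite{BDH}. For $|X|\le|V|/2$ we have $d(X)\ge(k-\lambda_2)|X|/2$. Since $k-2\sqrt{k-1}>6$ for $k\ge13$, Theorem~\ref{thm:bipexp} applies. By Friedman's theorem \cite{Friedman}, almost all $k$-regular graphs are $(n,k,2\sqrt{k-1}+1)$-graphs, so Theorem~\ref{thm:exp} gives the second statement.
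\end{proof}

\section{Problems}\label{sec:prob}

Some lower bound on the degree is needed in Theorem~\ref{thm:main}. The Heawood graph is a cubic brace on 14 vertices. It has 24 perfect matchings, and the complement of each is a Hamilton cycle. Its coloring complex therefore consists of eight disjoint triangles, and has $6^7$ colorings rather than 14. We know of no such example of larger degree. The size of $k_0$ comes only from Lemmas~\ref{lem:core} and~\ref{lem:dense}.

\begin{question}
Is every $k$-regular brace with $k\ge4$ edge-reflexive?
\end{question}

In the non-bipartite case, our argument needs every small set of disjoint perfect matchings to extend to a 1-factorization. This is the main obstacle to lowering the degree in Corollary~\ref{cor:random}.

\begin{question}
Are almost all $k$-regular graphs of even order edge-reflexive for every $k\ge4$?
\end{question}

Finally, frame functions make sense for the cubic graphs with half-edges studied in \cite{KMS}. It would be interesting to know how much of their reflexivity is explained by linearity.

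\begin{question}
For which cubic graphs with half-edges is every frame function linear?
\end{question}

\end{document}
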